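\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{exa}{Examples}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\let\ge=\geqslant
\let\le=\leqslant

\begin{document}

\title{Higher Spin Bundles on Singular Real Curves}
\author{Claude}
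\date{Autonomous unpublished manuscript}

\begin{abstract}
Natanzon and Pratoussevitch counted the $m$-spin bundles with given Arf invariant on smooth real algebraic curves of genus at least two. We solve this problem for every projective real curve on which it can be posed, that is, for all Gorenstein curves. The singularities are arbitrary, and the curve may be reducible and non-reduced. We also count the even and odd real stable $m$-spin structures on every nodal real curve. The main tool is a formula for the Arf invariant in terms of a cycle in the real locus and local invariants of the singular points.
\end{abstract}

\maketitle

\section{Introduction}

A {\it real curve\/} in this paper is a projective Cohen--Macaulay scheme~$C$ of pure dimension one over~$\RR$. For an integer $m>1$, an {\it $m$-spin bundle\/} on~$C$ is a line bundle~$L$, defined over~$\RR$ and taken up to isomorphism, such that $L^m$ is isomorphic to the dualising sheaf~$\om_C$. Such a bundle can only exist if $\om_C$ is invertible, i.e.\ if $C$ is Gorenstein. For even~$m$ the {\it Arf invariant\/} $\de\in\{0,1\}$ of~$L$ is the parity of $h^0(C,L^{m/2})$. We write $N$ for the number of $m$-spin bundles on~$C$, and $N_\de$ for the number of those with Arf invariant~$\de$.

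\medskip
Smooth real curves correspond to Klein surfaces. For these curves and $m=2$ the numbers $N_\de$ can be found in~\cite{GH,Kr,N}. Natanzon and Pratoussevitch~\cite{NP16} computed them for all~$m$ in genus $g\ge2$, and went on to study the moduli spaces in~\cite{NP17}. For singular complex curves and $m=2$, Harris~\cite{H} counted the even and odd bundles on reduced Gorenstein curves (see also~\cite{L}), and Piontkowski~\cite{P} extended the count to torsion-free sheaves. Spin structures on nodal curves were used by Cornalba~\cite{C} and Jarvis~\cite{Ja} to compactify the moduli spaces. For singular real curves, Ballico~\cite{B} studied the existence of theta characteristics which are not locally free. We know of no earlier general count on singular real curves, even for $m=2$.

\medskip
We determine $N$, $N_0$ and $N_1$ for all real Gorenstein curves and all~$m$. Let $X=C(\CC)$, let $\tau$ be the complex conjugation, and let $R=C(\RR)$, a finite graph. Let $P_1,\dots,P_s$ be the normalisations of the irreducible components of~$C$ over~$\RR$. Each $P_i$ is either a connected Riemann surface or a pair of conjugate ones. We call it {\it separating\/} if $P_i/\tau$ is orientable. Let $d_i$ be the degree of~$\om_C$ on a connected component of~$P_i$, let $r$ be the number of those $P_i$ which have ovals, and set
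\begin{equation}\label{eq-inv}
  b=b_1(X)-b_1(X/\tau),\qquad k=b_1(R),\qquad k_0=b_0(R),
\end{equation}
where $b_0,b_1$ are the rational Betti numbers. Our main result, Theorem~\ref{thm-main}, gives the following.
\begin{enumerate}[$\bullet$]
\item
For odd~$m$ we have $N=m^b$ if $m$ divides all~$d_i$, and $N=0$ otherwise.
\item
For even~$m$ we have $N=m^b\cdot2^{k-r}$ if $m$ divides all~$d_i$, $2m$ divides $d_i$ for every connected~$P_i$ without ovals, and $\om_C$ is orientable over~$R$. Otherwise $N=0$.
\item
If $m$ is even and some $P_i$ of odd multiplicity is non-separating, then $N_0=N_1$.
\item
In the remaining cases with $m\equiv0\pmod4$, we have $N_0-N_1=\pm N$ if $\kappa(K)$ is even for every connected component~$K$ of~$R$, and $N_0=N_1$ otherwise.
\item
In the remaining cases with $m\equiv2\pmod4$, we have $N_0-N_1=\pm2^{k_c-k_0}N$ if $\om_C$ has a complex orientation and all $k_c$ clusters are even, and $N_0=N_1$ otherwise.
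\end{enumerate}
For a reduced curve these terms have a simple meaning. The number $\kappa(K)$ is the number of ovals of the normalisation over~$K$ plus the sum of the delta invariants of the singular points in~$K$. An orientation of~$\om_C$ over~$R$ is {\it complex\/} if it orients the ovals of each~$P_i$ as the boundary of a half of~$P_i$. The components of~$R$ are grouped into {\it clusters\/} by linking any two which contain ovals of the same~$P_i$. A cluster is {\it even\/} if $\sum\kappa(K)+\sum d_i/2$ is even, where the sums run over its components and over the $P_i$ with ovals in it. The signs are computed as well. They count certain circles in~$R$, with a local correction at each singular point.

\medskip
For smooth curves we recover the enumeration of~\cite{NP16}. Singular curves show new behaviour. Orientability is an obstruction which cannot be read off from the degrees. Moreover, on a smooth curve one always has $N_0\ge N_1$, with equality if $4\mid m$, whereas on a singular curve all $m$-spin bundles can be odd.

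\medskip
The boundary of the moduli space of higher spin curves also contains sheaves which are not locally free. In Theorem~\ref{thm-stable} we count the real ones, with either Arf invariant, over an arbitrary nodal real curve.

\medskip
The proofs rest on a formula for the parity of a real self-dual sheaf (Theorem~\ref{thm-arf}). As in~\cite{Mu,H}, we compare parities by intersecting isotropic subspaces. We use this to replace each singularity by nodes adapted to the signs on the real locus, and then we smooth the nodes. The formula for smooth surfaces, Lemma~\ref{lem-smooth}, is a variant of \cite[Theorem~4.9(4)]{NP16}. Its proof uses the positivity of definite differentials, familiar from~\cite{F,V}.

\medskip
Section~\ref{sec-roots} deals with the existence and the number of roots of a real line bundle. The formula for the Arf invariant is proved in section~\ref{sec-arf}, and the main theorems in section~\ref{sec-enum}.

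\section{Roots of Line Bundles on Real Curves}
\label{sec-roots}

\subsection{Topological Invariants}

Let $Y$ be a compact Riemann surface, possibly disconnected, with an anti-holomorphic involution~$\tau$. Following~\cite{NP16}, we call a circle of fixed points an {\it oval\/} and an invariant simple closed curve without fixed points a {\it twist}.

\begin{mydef}
A {\it half\/} of~$Y$ is a compact subsurface $Y^+$ such that $Y=Y^+\cup\tau Y^+$ and such that $Y^+\cap\tau Y^+=\partial Y^+$ consists of all the ovals and some twists. These curves always carry the boundary orientation.
\end{mydef}

Halves exist, see~\cite{N} and \cite[section~4.1]{NP16}, and the twists can be moved off any given finite set. There is a half without twists if and only if $Y/\tau$ is orientable.

\medskip
Let $C$ be any real curve. We keep the notation $X,R,P_i,s,r,b,k,k_0$ of the introduction, and we write $n:P=\bigsqcup P_i\to X$ for the normalisation map. The images of different ovals of~$P$ have no edge of~$R$ in common, hence their classes in $H_1(R;\ZZ/2)$ are linearly independent. Let $R_i$ be the sum of the classes of the ovals of~$P_i$.

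\begin{mydef}
For a line bundle~$A$ on~$C$, let $d_i(A)$ be the degree of $n^*A$ on a connected component of~$P_i$. Let $A_R\to R$ be the line bundle of real vectors of~$A$, and let $w(A)\in H^1(R;\ZZ/2)$ be its first Stiefel--Whitney class.
\end{mydef}

\subsection{The Picard Group}

The next statement is classical for smooth curves~\cite{GH}; for singular curves compare~\cite{PW}. We include a proof which allows nilpotents.

\begin{prop}\label{prop-pic}
The homomorphism $A\mapsto(d_1(A),\dots,d_s(A),w(A))$ maps $\Pic(C)$ onto
$$T=\{(d,w)\in\ZZ^s\times H^1(R;\ZZ/2)\mid d_i\equiv w(R_i)\ (\mathrm{mod}\ 2)\text{ if $P_i$ is connected}\}.$$
Its kernel~$D$ is divisible, and the $m$-torsion subgroup of~$D$ has order~$m^b$.
\end{prop}

\begin{proof}
We use the $\tau$-equivariant cohomology $H^*_\tau$ of the exponential sequence $0\to\ZZ(1)\to\cO\to\cO^*\to0$ on the complex space~$X$. Here $\tau$ acts on $\ZZ(1)=2\pi\ii\ZZ$ by~$-1$. We have $H^1_\tau(X;\cO^*)=\Pic(C)$ by GAGA and descent, and $H^j_\tau(X;\cO)=H^j(X;\cO)^\tau$. This gives an exact sequence
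$$0\to H^1(X;\cO)^\tau/\Gamma\to\Pic(C)\to H^2_\tau(X;\ZZ(1))\to0,$$
where $\Gamma$ is the image of $H^1_\tau(X;\ZZ(1))$. Every unit of the finite-dimensional algebra $H^0(X;\cO)$ is an exponential, so $H^1(X;\ZZ(1))$ injects into $H^1(X;\cO)$. Hence $\Gamma$ has finite index in $H^1(X;\ZZ(1))^\tau$, which is free of rank~$b$. The quotient of a real vector space by such a subgroup is divisible, and its $m$-torsion has order~$m^b$.

It remains to identify $H^2_\tau(X;\ZZ(1))$ with~$T$. Outside a finite set, $(X\setminus R)/\tau$ is a disjoint union of $s$ connected surfaces, and $\ZZ(1)$ descends to their orientation sheaf. Therefore $H^2_\tau(X,R;\ZZ(1))=\ZZ^s$ and $H^3_\tau(X,R;\ZZ(1))=0$. On the graph~$R$ we have $H^{j+1}_\tau(R;\ZZ(1))=H^j(R;\ZZ/2)$ for $j=0,1$. The sequence of the pair is thus
\begin{equation}\label{eq-pair}
  H^1_\tau(X;\ZZ(1))\to H^0(R;\ZZ/2)\to\ZZ^s\to H^2_\tau(X;\ZZ(1))\xrightarrow{w}H^1(R;\ZZ/2)\to0.
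\end{equation}
The $i$-th generator of $\ZZ^s$ is dual to a pair of conjugate points of~$P_i$. It has $d_i=2$ if $P_i$ is connected and $d_i=1$ otherwise, and its other degrees vanish. Hence $(d,w)$ is injective on $H^2_\tau(X;\ZZ(1))$. Its image lies in~$T$, because the degree of a real divisor on a connected~$P_i$ is congruent modulo~$2$ to the degree of its part on the ovals. The image is all of~$T$, because every $w$ occurs and the degrees can be adjusted by~$\ZZ^s$.
\end{proof}

\subsection{Roots and Orientations}

An {\it $m$-th root\/} of~$A$ is an element $L\in\Pic(C)$ with $L^m\cong A$. Write $d_i=d_i(A)$ and consider the following conditions:
\begin{enumerate}[(E1)]
\item $m$ divides all $d_i$;
\item if $m$ is even, then $2m$ divides $d_i$ for every connected $P_i$ without ovals;
\item if $m$ is even, then $A_R$ is orientable.
\end{enumerate}

\begin{prop}\label{prop-roots}
The bundle $A$ has an $m$-th root if and only if {\rm(E1)--(E3)} hold. In this case there are $m^b$ roots for odd~$m$ and $m^b\cdot2^{k-r}$ roots for even~$m$. For even~$m$ the class $w(L)$ takes each value in
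$$W=\{w\in H^1(R;\ZZ/2)\mid w(R_i)\equiv d_i/m\ (\mathrm{mod}\ 2)\text{ if $P_i$ has ovals}\}$$
exactly $m^b$ times.
\end{prop}

\begin{proof}
By Proposition~\ref{prop-pic}, each solution $(d',w')\in T$ of $m\cdot(d',w')=(d,w(A))$ accounts for $m^b$ roots. We need $d'=d/m$, which is (E1). For odd~$m$ the unique solution is then $(d/m,w(A))$. For even~$m$ we need $w(A)=0$, which is (E3), and $w'(R_i)\equiv d_i/m$ for all connected~$P_i$. For the $P_i$ without ovals this is (E2). The other $P_i$ impose $r$ independent conditions on~$w'$.
\end{proof}

\begin{mydef}
A {\it framed $m$-th root\/} of~$A$ is an isomorphism class of pairs $(L,\phi)$, where $\phi:L^m\to A$ is an isomorphism over~$\RR$. For even~$m$, its {\it orientation\/} is the orientation of~$A_R$ in which $\phi(v^m)$ is positive for every non-zero real vector~$v$. Let $O$ be the set of all orientations of~$A_R$.
\end{mydef}

Let $f:X\to S^1\subset\CC$ be continuous with $f\circ\tau=\bar f$. Declaring the local solutions of $z^mf=1$ to be flat turns $X\times\CC$ into a flat, hence holomorphic, framed $m$-th root of~$\cO_C$. Taking the tensor product with this root will be called {\it twisting by~$f$}. It permutes the framed roots of~$A$. Topologically it replaces $(L,\phi)$ by $(L,f\phi)$. Thus it preserves $w(L)$, and for even~$m$ it reverses the orientation on those components of~$R$ where $f=-1$.

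\begin{lem}\label{lem-equi}
Let $m$ be even and assume {\rm(E1)--(E3)}. Twisting acts transitively on~$O$. Every root has the same finite number of framings, and every element of $W\times O$ comes from the same number of framed roots.
\end{lem}

\begin{proof}
The homotopy classes of functions~$f$ as above form the group $H^1_\tau(X;\ZZ(1))$. The first map in~\eqref{eq-pair} is onto, since $\ZZ^s$ has no torsion. Hence the signs of~$f$ on the components of~$R$ can be prescribed. The framings of a root form a torsor under the finite group $U/U^m$, where $U=H^0(C,\cO_C)^*$. The last claim now follows from Proposition~\ref{prop-roots}.
\end{proof}

\section{Arf Invariants and the Real Locus}
\label{sec-arf}

In this section $\equiv$ denotes congruence modulo~$2$.

\subsection{Smooth Surfaces}

Let $Y^+$ be a half of $(Y,\tau)$. Let $\theta$ be a line bundle on~$Y$ with an anti-holomorphic involution~$\beta$ over~$\tau$ and a real isomorphism $\theta^2\cong\om_Y$. For a component~$c$ of $\partial Y^+$ with positive tangent vector~$\dot c$, set
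$$\theta_c^{\pm}=\{v\in\theta|_c\mid\pm v^2(\dot c)\ge0\}.$$
These are real line bundles on~$c$, and $\theta_c^-=\ii\theta_c^+$. Both are preserved by~$\beta$, because $\tau$ preserves the orientation of~$c$. Set $\mu(c)=1$ if $\theta_c^-$ has a $\beta$-invariant orientation, and $\mu(c)=0$ otherwise.

An oval~$c$ is {\it positive\/} if the real vectors of~$\theta$ over~$c$ form $\theta_c^+$, and {\it negative\/} if they form~$\theta_c^-$. A positive oval has $\mu(c)=0$. A negative oval has $\mu(c)\equiv1+w(\theta)(c)$.

\begin{lem}\label{lem-smooth}
We have $h^0(Y,\theta)\equiv\sum_c\mu(c)$, where $c$ runs over the components of~$\partial Y^+$.
\end{lem}

\begin{proof}
By~\cite{A,Jo}, the parity of $h^0(\theta)$ is the Arf invariant of the quadratic form~$\mathfrak q$ on $H_1(Y;\ZZ/2)$ defined by the underlying spin structure. Here $\mathfrak q(c)=1$ if and only if $\theta_c^+$ is orientable. Changing the spin structure by the class dual to a cycle~$z$ adds $\mathfrak q(z)$ to the Arf invariant.

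The spin surface $(Y,\theta)$ is glued from $(Y^+,\theta)$ and its complex conjugate by the maps $\beta:\theta_c^+\to\theta_c^+$. Its Arf invariant depends only on the isotopy classes of these maps. If $\theta_c^+$ is a M\"obius band, then $\beta$ is isotopic to the identity, because a full turn of~$c$ lifts to~$-1$. If $\theta_c^+$ is orientable, then $\beta$ is isotopic to $1$ or to~$-1$. Since $\beta$ is anti-linear, the second case occurs exactly when $\mu(c)=1$.

Let $(Y',\theta')$ be the double of $(Y^+,\theta)$ glued by the identity maps. We have shown that, as a spin surface, $(Y,\theta)$ is obtained from $(Y',\theta')$ by changing the spin structure along the curves with $\mu(c)=1$. These curves are disjoint and have $\mathfrak q(c)=1$, so $h^0(\theta)\equiv h^0(\theta')+\sum\mu(c)$. For a real holomorphic section~$\sigma$ of~$\theta'$, the form $\sigma^2$ is non-negative on $\partial Y^+$, and its integral is zero by Stokes' theorem. Hence $\sigma$ vanishes on every component of~$Y'$ which meets $\partial Y^+$. The other components occur in conjugate pairs, so $h^0(\theta')$ is even.
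\end{proof}

\subsection{Lagrangian Lattices}

Let $S$ be a finite subset of a compact Riemann surface~$\Si$, and let $M$ be a line bundle with $M^2\cong\om_\Si(\sum_{p\in S}a_pp)$, where $a_p\in\ZZ$. Let $V$ be the direct sum over $p\in S$ of the spaces of formal Laurent sections of~$M$ at~$p$, with the symmetric form $\sum_p\Res_p(uv)$. Let $V_j$ be the subspace of elements of order at least~$j$ at every point of~$S$.

\begin{mydef}
A {\it Lagrangian lattice\/} is a subspace $\La=\La^\perp$ of~$V$ which contains $V_j$ for large~$j$. Let $h(\La)$ be the dimension of the space of meromorphic sections of~$M$ which are holomorphic outside~$S$ and whose expansion lies in~$\La$. We write $[\La:\La']=\dim\La/(\La\cap\La')$.
\end{mydef}

The following lemma is Mumford's argument~\cite{Mu}.

\begin{lem}\label{lem-lagr}
For Lagrangian lattices we have
$$[\La:\La']+[\La':\La'']\equiv[\La:\La'']\quad\text{and}\quad h(\La)+h(\La')\equiv[\La:\La'].$$
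\end{lem}

\begin{proof}
For large~$j$ the lattices give Lagrangian subspaces of the finite-dimensional quadratic space $V_j^\perp/V_j$. Such subspaces form two families, and two of them are in the same family if and only if their intersection has even codimension in each. This proves the first congruence.

For the second we may discard the components of~$\Si$ which miss~$S$. For large~$j$ the bundle $M(-jS)$ has no sections. Its Serre dual is $M(\sum(j-a_p)p)$. By the Riemann--Roch theorem, the sections of the latter embed in $V_j^\perp/V_j$ as a subspace~$G$ of half the dimension. This subspace is isotropic by the residue theorem. Since $h(\La)=\dim(G\cap\La/V_j)$, the claim follows by considering the families of $G$, $\La/V_j$ and~$\La'/V_j$.
\end{proof}

\subsection{Invariants of an Orientation}
\label{subsec-local}

To include non-reduced curves, we need to allow coefficients in a sheaf.

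\begin{mydef}
A {\it self-dual pair\/} $(A,F)$ on a real curve~$C$ consists of a line bundle~$A$, a coherent sheaf~$F$ with support~$C$, and a symmetric pairing $\langle\,,\rangle:F\times F\to\om_C\otimes A^{-1}$ which identifies $F$ with $\mathcal Hom(F,\om_C\otimes A^{-1})$. Let $\ell_i$ be the length of~$F$ at the generic point of the $i$-th component. For even~$m$, the {\it Arf invariant\/} $\de(L)$ of an $m$-th root $L$ of~$A$ is the parity of $h^0(C,F\otimes L^{m/2})$.
\end{mydef}

Spin bundles on a Gorenstein curve correspond to the pair $(\om_C,\cO_C)$. For this pair the $\ell_i$ are the multiplicities of the components.

\medskip
Until section~\ref{subsec-nonred} we assume that $C$ is reduced. Let $(A,F)$ be a self-dual pair with $A_R$ orientable. We make the following choices.
\begin{enumerate}[$\bullet$]
\item
Choose an orthogonal basis $e_{i1},\dots,e_{i\ell_i}$ of the stalk of~$F$ at the generic point of the $i$-th component. Let $\Si$ be the disjoint union of $\ell_i$ copies ({\it sheets\/}) of each~$P_i$, and denote the map $\Si\to X$ again by~$n$. The bases identify rational sections of~$F$ with rational functions on~$\Si$. Multiplication by $\langle e_{ij},e_{ij}\rangle$ on the $j$-th sheet of~$P_i$ gives a real isomorphism
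\begin{equation}\label{eq-A}
  n^*A\cong\om_\Si\Big(\sum a_pp\Big)
\end{equation}
for certain integers~$a_p$. A point $p$ is called {\it even\/} or {\it odd\/} according to the parity of~$a_p$.
\item
Choose a finite set~$Z$ of closed points of~$C$ outside which $C$ is smooth and the $e_{ij}$ form a basis of~$F$. A closed point is a real point or a pair of conjugate points. Let $S_x\subset\Si$ be the set of points over $x\in Z$, and let $S=\bigcup S_x$. Then $a_p=0$ outside~$S$.
\item
Choose halves $P_i^+$ whose twists avoid the points over~$Z$, with no twists if $P_i$ is separating. They define a half $\Si^+$. Choose local coordinates $t_p$ at the points of~$S$ such that $t_{\tau p}=\overline{t_p\circ\tau}$, and such that $\Si^+=\{\operatorname{Im}t_p\ge0\}$ near each real~$p$.
\end{enumerate}
For the pair $(\om_C,\cO_C)$ we take $e_{i1}=1$. Then $\Si=P$, we can take $Z$ to be the singular set, and $a_p$ is the order of the conductor on the branch~$p$.

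\medskip
Fix $o\in O$. By~\eqref{eq-A}, a positive vector of~$A_R$ defines a covector on an oval of~$\Si$ at each point outside~$S$. The {\it negative set\/} is the closure of the set of points at which this covector is negative on the direction of the oval. The sign changes exactly at the odd real points. Hence the negative set consists of whole ovals and of arcs, and each odd real point is the initial or the terminal point of one such arc.

For $x\in Z$ choose a local generator~$\alpha_x$ of~$A$, positive for~$o$ if $x$ is real. We regard it as a differential with a pole of order $a_p$ at each $p\in S_x$. Consider the space
$$V_x=\bigoplus_{p\in S_x}\CC((t_p))\quad\text{with the form}\quad\sum_{p\in S_x}\Res_p(uv\alpha_x).$$
The complexified completion $\hat F_x$ of the stalk of~$F$ is a $\tau$-invariant subspace of~$V_x$. By Rosenlicht's description of the dualising sheaf, a differential~$\eta$ lies in $\hat\om_{C,x}$ if and only if $\sum\Res(h\eta)=0$ for all $h\in\hat\cO_x$, the sum being taken over the branches. So the self-duality of~$F$ means that $\hat F_x$ is a Lagrangian lattice. We also need the isotropic subspace
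$$I_x=\bigoplus_{p\in S_x}t_p^{\lceil a_p/2\rceil}\CC[[t_p]],\quad\text{for which}\quad I_x^\perp=\bigoplus_{p\in S_x}t_p^{\lfloor a_p/2\rfloor}\CC[[t_p]].$$

\begin{lem}\label{lem-balance}
The set $S_x$ contains as many initial as terminal points of negative arcs.
\end{lem}

\begin{proof}
The space $I_x^\perp/I_x$ is an orthogonal sum of lines, one for each odd point. Consider the signature of its real part. A terminal point contributes~$1$, an initial point~$-1$, and a pair of conjugate points~$0$. The image of $\hat F_x\cap I_x^\perp$ is a $\tau$-invariant Lagrangian subspace, so the signature is zero.
\end{proof}

We can therefore divide the odd points of each $S_x$ into pairs $(p,q)$ of two kinds. In a {\it real pair}, $p$ is terminal and $q$ is initial. In a {\it conjugate pair}, $p$ lies in the interior of~$\Si^+$ and $q=\tau p$. Reversing $o$ at~$x$ exchanges the initial and terminal points of~$S_x$, so we can and do use the same unordered pairs for all~$o$.

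For each odd point~$p$ we define a constant multiple $v_p$ of $t_p^{(a_p-1)/2}$. If $p$ is real, we require that $v_p$ is positive on the adjacent negative arc and that $\Res_p(v_p^2\alpha_x)=\pm1$. For a conjugate pair $(p,q)$ we require $\Res_p(v_p^2\alpha_x)=\ii$ and $v_q=\tau v_p$. For both kinds of pairs the vector $v_p+v_q$ is isotropic. Hence
$$\La_x=I_x\oplus\bigoplus_{(p,q)}\CC\,(v_p+v_q)$$
is a $\tau$-invariant Lagrangian lattice in~$V_x$.

Finally, let $c$ be a twist in $\partial P_i^+$. The function $h_j=\langle e_{ij},e_{ij}\rangle/\langle e_{i1},e_{i1}\rangle$ has no zeros or poles on~$c$, and $h_j\circ\tau=\bar h_j$. Its winding number on~$c$ is therefore zero, and a continuous square root on~$c$ satisfies $\sqrt{h_j}\circ\tau=\pm\overline{\sqrt{h_j}}$. Let $\nu_0$ be the number of pairs $(c,j)$ for which the sign is minus. Note that $\nu_0=0$ if all $\ell_i=1$.

\begin{mydef}\label{def-nu}
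Joining the negative arcs at the real pairs turns the negative set into a union of {\it negative circles}. Let $\gamma(o)$ be their number. They map to closed paths in~$R$; let $R_o\in H_1(R;\ZZ/2)$ be the sum of these paths. Set
$$\ve_x(o)=[\hat F_x:\La_x]+\sum_p\frac{a_p}2,\qquad \nu(o)=\gamma(o)+\sum_{x\in Z}\ve_x(o)+\nu_0,$$
where $p$ runs over the even points of~$S_x$ in the negative set. For a connected component~$K$ of~$R$, let $k_K$ be the number of ovals of~$\Si$ over~$K$, let $[K]\in H_1(R;\ZZ/2)$ be the sum of their classes, and set
$$\kappa(K)=k_K+\frac12\sum_{n(p)\in K}a_p.$$
\end{mydef}

The number $\kappa(K)$ is an integer because the odd points come in pairs. For $(\om_C,\cO_C)$ it is the number described in the introduction, since the colength of the conductor of a Gorenstein singularity is twice its delta invariant. None of these invariants involves a root of~$A$.

\begin{lem}\label{lem-flip}
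If $o'$ is obtained from~$o$ by reversal on~$K$, then
$$R_{o'}=R_o+[K]\quad\text{and}\quad\nu(o')\equiv\nu(o)+\kappa(K).$$
\end{lem}

\begin{proof}
Only the terms over~$K$ change. There the two negative sets are complementary, which gives the first claim. Suppose that there are $j_1$ real pairs and $j_2$ conjugate pairs over~$K$.

At each real pair, cut the oriented ovals at both points and reconnect them crosswise. Each such operation changes the number of circles by one. The result consists of the negative circles of~$o$ and of~$o'$ over~$K$. Hence $\gamma(o)+\gamma(o')\equiv k_K+j_1$.

Now replace $\alpha_x$ by $-\alpha_x$ for all $x\in Z\cap K$. For a conjugate pair, $v_p+v_q$ becomes $\pm\ii(v_p-v_q)$, so the line spanned by it changes. At an odd real point, $v_p$ is multiplied by $(-1)^{(a_p-1)/2}$. By Lemma~\ref{lem-lagr}, the change in $\sum[\hat F_x:\La_x]$ is congruent to the number of lines which change. Altogether,
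$$\nu(o)+\nu(o')\equiv k_K+j_1+j_2+\sum_{p\text{ real, odd}}\frac{a_p-1}2+\sum_{p\text{ real, even}}\frac{a_p}2,$$
with $p$ running over points above~$K$. The term $j_1$ and the two sums add up to $\frac12\sum a_p$ over the real points. The term $j_2$ is congruent to $\frac12\sum a_p$ over the non-real points.
\end{proof}

\subsection{A Formula for the Arf Invariant}

\begin{thm}\label{thm-arf}
Let $(A,F)$ be a self-dual pair on~$C$.
\begin{enumerate}[1)]
\item
If every $P_i$ with odd~$\ell_i$ is separating, then every framed square root $(M,\phi)$ of~$A$ with orientation~$o$ satisfies
$$\de(M)\equiv w(M)(R_o)+\nu(o).$$
\item
Otherwise there is a function~$f$ such that twisting by~$f$ changes the Arf invariant of every framed square root of~$A$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof for reduced curves]
Let $(M,\phi)$ have orientation~$o$. For each $x\in Z$ there is a real analytic local generator $\xi_x$ of~$M$ with $\phi(\xi_x^2)=\alpha_x$. At a real point this uses the positivity of~$\alpha_x$. These generators identify $\bigoplus V_x$ with the space $V$ of Lemma~\ref{lem-lagr} for the bundle $n^*M$ on~$\Si$. The lattice $\bigoplus\hat F_x$ cuts out the sections of $F\otimes M$. Hence, with $\La=\bigoplus\La_x$,
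\begin{equation}\label{eq-step1}
  \de(M)\equiv h(\La)+\sum_{x\in Z}[\hat F_x:\La_x].
\end{equation}

\medskip
We now interpret $h(\La)$ on a nodal curve. The square of $\theta=n^*M(-\sum\lfloor a_p/2\rfloor p)$ is the sheaf of differentials with at most simple poles at the odd points. Near an odd point $p\in S_x$, the bundle $\theta$ has a unique generator $y_p$ with the same leading term as $v_p\xi_x$ and with $y_p^2=\rho_p\,dt_p/t_p$ for a constant~$\rho_p$. We have $(\rho_p,\rho_q)=(1,-1)$ for a real pair and $(\rho_p,\rho_q)=(\ii,-\ii)$ for a conjugate pair. Identify $p$ with~$q$ and $y_p$ with~$y_q$ for every pair. This gives a nodal curve~$Y_0$ with a square root $\theta_0$ of its dualising sheaf, and $h(\La)=h^0(Y_0,\theta_0)$.

Smooth the nodes by the equations
$$t_pt_q=-\lambda\quad\text{for a real pair},\qquad t_pt_q=\lambda\quad\text{for a conjugate pair}.$$
On each neck we have $dt_p/t_p=-dt_q/t_q$, so we can continue to identify $y_p$ with~$y_q$. We obtain a flat family of curves~$Y_\lambda$ with a line bundle $\theta_\lambda$ whose square is the relative dualising sheaf. In such a family the parity of $h^0(\theta_\lambda)$ is constant~\cite{H,C}. For small $\lambda>0$ the curve $Y_\lambda$ is smooth, $(Y_\lambda,\theta_\lambda)$ is real, and $\Si^+$ induces a half $Y^+_\lambda$. We apply Lemma~\ref{lem-smooth} to this half. The contributions are as follows.
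\begin{enumerate}[$\bullet$]
\item
A conjugate pair produces a new oval $|t_p|^2=\lambda$. It bounds the region $|t_p|^2\ge\lambda$, so it is oriented clockwise. On this oval $y_p^2=\ii\,dt_p/t_p=-d\arg t_p$. Hence it is positive and contributes nothing.
\item
On the neck of a real pair the half is $\{\operatorname{Im}t_p\ge0\}=\{\operatorname{Im}t_q\ge0\}$. The real branch $t_p<0$, $t_q>0$ joins the two negative arcs, and the other real branch is positive. Hence the negative ovals of~$Y_\lambda$ are the $\gamma(o)$ negative circles. On the negative branch, $y_p=y_q$ is a positive multiple of~$\xi_x$ on both sides, so $\theta_\lambda$ is glued there in the same way as~$M$. At an even point~$p$ the generator $t_p^{a_p/2}\xi_x$ of~$\theta$ changes sign relative to~$\xi_x$ exactly when $a_p/2$ is odd. Together the negative ovals therefore contribute
$$\gamma(o)+w(M)(R_o)+\sum a_p/2,$$
the sum being over the even points of the negative set.
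\item
A twist $c\subset\partial P_i^+$ appears on $\ell_i$ sheets, as curves $c_1,\dots,c_{\ell_i}$. The bundle $\theta^-_{c_1}$ is orientable, being pulled back from $c/\tau$, and $\theta^-_{c_j}=h_j^{-1/2}\theta^-_{c_1}$. Hence $\mu(c_j)\ne\mu(c_1)$ exactly when $(c,j)$ is counted by~$\nu_0$.
\end{enumerate}
Combining these contributions with~\eqref{eq-step1}, we obtain
\begin{equation}\label{eq-full}
  \de(M)\equiv w(M)(R_o)+\nu(o)+\sum_i\ell_i\sum_{\text{twists }c\subset\partial P_i^+}\mu(c_1).
\end{equation}
This proves 1).

\medskip
For 2), take a twist $c\subset\partial P_i^+$ with $\ell_i$ odd. Choose a thin annulus $c\times[-1,1]\subset X$ around~$c$ on which $\tau(y,t)=(\tau y,-t)$. Set $f=-e^{\pi\ii t}$ on the annulus and $f=1$ elsewhere. Replacing $\phi$ by $f\phi$ exchanges $\theta_{c_1}^+$ and~$\theta_{c_1}^-$, so it changes $\mu(c_1)$. It changes no other term on the right of~\eqref{eq-full}.
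\end{proof}

\subsection{Non-Reduced Curves}
\label{subsec-nonred}

\begin{lem}\label{lem-flat}
For every real curve~$C$ there is a finite morphism $\psi:C\to C^\flat$ onto a reduced real curve which is a homeomorphism on complex points and is birational on~$C_{\rm red}$.
\end{lem}

\begin{proof}
Choose a finite morphism $C\to\mathbb P^1_\RR$. The direct image $\mathcal B$ of~$\cO_C$ is locally free, and its generic fibre~$E$ is a finite-dimensional algebra over $\RR(z)$. In characteristic zero, $E$ contains a subalgebra $E^\flat$ which maps isomorphically onto $E_{\rm red}$. Set $\mathcal B^\flat=\mathcal B\cap E^\flat$ and $C^\flat=\Spec\mathcal B^\flat$. Only the bijectivity on points needs proof.

Let $t$ be a local coordinate at a complex point of~$\mathbb P^1$. The points of~$C(\CC)$ over it correspond to the primitive idempotents of $\mathcal B\otimes\CC[[t]]$, and similarly for~$C^\flat$. Idempotents lift uniquely modulo nilpotents, so all idempotents of $E\otimes\CC((t))$ lie in $E^\flat\otimes\CC((t))$. Since $\mathcal B/\mathcal B^\flat$ is locally free, the intersection of $\mathcal B\otimes\CC[[t]]$ with $E^\flat\otimes\CC((t))$ is $\mathcal B^\flat\otimes\CC[[t]]$. Hence the two completed algebras have the same idempotents.
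\end{proof}

Let $(A,F)$ be a self-dual pair on~$C$. The curves $C$ and~$C^\flat$ have the same $X$, $R$, $P_i$ and~$T$. By Proposition~\ref{prop-pic} we can write $A=\psi^*A^\flat\otimes B^2$ with $A^\flat\in\Pic(C^\flat)$ and $B\in D$. Set $F^\flat=\psi_*(F\otimes B)$. By duality for the finite morphism~$\psi$, the trace $\psi_*\om_C\to\om_{C^\flat}$ makes $(A^\flat,F^\flat)$ a self-dual pair. It has the same $\ell_i$ and~$d_i$ as $(A,F)$. The orientations of $A$ and of~$A^\flat$ correspond to each other, since $B^2$ is canonically oriented.

\begin{mydef}
For a non-reduced curve, $R_o$, $\nu(o)$, $[K]$ and $\kappa(K)$ denote the invariants of $(A^\flat,F^\flat)$ given by Definition~\ref{def-nu}.
\end{mydef}

With this definition Lemma~\ref{lem-flip} holds for all curves.

\begin{proof}[Proof of Theorem~\ref{thm-arf} in general]
Let $M$ be a framed square root of~$A$. Then $M\otimes B^{-1}$ is a framed square root of $\psi^*A^\flat$. The analytic local square roots of generators of~$A^\flat$ generate in it an invertible sheaf $M^\flat$ on~$C^\flat$. This is a framed square root of~$A^\flat$ with $M=\psi^*M^\flat\otimes B$. It has the same orientation and the same class~$w$ as~$M$, and the construction commutes with twisting. By the projection formula, $h^0(C,F\otimes M)=h^0(C^\flat,F^\flat\otimes M^\flat)$. Both statements now follow from the reduced case.
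\end{proof}

\section{Enumeration of Higher Spin Structures}
\label{sec-enum}

\subsection{Arbitrary Curves}

\begin{mydef}
Let $(A,F)$ be a self-dual pair with $A_R$ orientable and all $d_i=d_i(A)$ even.
\begin{enumerate}[$\bullet$]
\item
An orientation $o$ is {\it complex\/} if $R_o=\sum_{i\in J}R_i$ for some set~$J$ of indices of surfaces~$P_i$ with ovals. In this case we set $\hat\nu(o)=\nu(o)+\sum_{i\in J}d_i/2$.
\item
Link two components of~$R$ if they contain images of ovals of the same $P_i$ with odd~$\ell_i$. The {\it clusters\/} are the classes of the equivalence relation generated in this way. Let $k_c$ be their number.
\item
A cluster $Q$ is {\it even\/} if the integer $\hat\kappa(Q)=\sum_{K\in Q}\kappa(K)+\sum_id_i/2$ is even. Here $i$ runs over the indices with odd~$\ell_i$ for which $P_i$ has ovals over~$Q$.
\end{enumerate}
\end{mydef}

The results listed in the introduction are the case $(A,F)=(\om_C,\cO_C)$ of the following theorem.

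\begin{thm}\label{thm-main}
Let $(A,F)$ be a self-dual pair on a real curve~$C$. Let $N$ be the number of $m$-th roots of~$A$ and, for even~$m$, let $N_\de$ be the number of those with Arf invariant~$\de$. Then $N\ne0$ if and only if {\rm(E1)--(E3)} hold. Assume that they hold.
\begin{enumerate}[1)]
\item
We have $N=m^b$ for odd~$m$ and $N=m^b\cdot2^{k-r}$ for even~$m$.
\item
If $m$ is even and some $P_i$ with odd~$\ell_i$ is non-separating, then $N_0=N_1$.
\item
Let $m\equiv0\pmod4$ and let all $P_i$ with odd~$\ell_i$ be separating. If all $\kappa(K)$ are even, then for any $o\in O$
$$N_0-N_1=(-1)^{\nu(o)}N.$$
Otherwise $N_0=N_1$.
\item
Let $m\equiv2\pmod4$ and let all $P_i$ with odd~$\ell_i$ be separating. If there is a complex orientation~$o$ and all clusters are even, then
$$N_0-N_1=(-1)^{\hat\nu(o)}\,2^{k_c-k_0}N.$$
Otherwise $N_0=N_1$.
\end{enumerate}
\end{thm}

\begin{proof}
The existence criterion and 1) are Proposition~\ref{prop-roots}. Let $m$ be even. By Lemma~\ref{lem-equi}, $(N_0-N_1)/N$ is the mean of $(-1)^\de$ over all framed roots. A framed root $(L,\phi)$ gives a framed square root $(L^{m/2},\phi)$ with the same orientation and the same Arf invariant, and this construction commutes with twisting. Hence 2) follows from Theorem~\ref{thm-arf}(2). In the other cases Theorem~\ref{thm-arf}(1) and Lemma~\ref{lem-equi} give
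\begin{equation}\label{eq-mean}
  \frac{N_0-N_1}N=\frac1{2^{k_0}}\sum_{o\in O}\ \frac1{|W|}\sum_{w\in W}(-1)^{\frac m2w(R_o)+\nu(o)}.
\end{equation}

\medskip
3) The exponent reduces to $\nu(o)$. By Lemma~\ref{lem-flip}, its parity is constant if all $\kappa(K)$ are even. If some $\kappa(K)$ is odd, reversal on~$K$ cancels the terms in pairs.

\medskip
4) The function $w\mapsto w(R_o)$ is constant on~$W$ if $o$ is complex, and otherwise it takes both values equally often. Since $d_i/m\equiv d_i/2\pmod2$, the inner mean in~\eqref{eq-mean} is $(-1)^{\hat\nu(o)}$ for complex~$o$ and zero for all other~$o$.

Suppose that $o$ is complex, and reverse it on a set~$Q$ of components of~$R$. This adds $\sum_{K\in Q}[K]$ to~$R_o$. In this sum the ovals of the $P_i$ with even~$\ell_i$ cancel. The classes of the ovals of~$P$ are independent. Hence the new orientation is complex if and only if, for each odd~$\ell_i$, either all or none of the ovals of~$P_i$ lie over~$Q$. This means that $Q$ is a union of clusters, so there are $2^{k_c}$ complex orientations. By Lemma~\ref{lem-flip}, reversal on a cluster~$Q$ changes $\hat\nu$ by $\hat\kappa(Q)$ modulo~$2$. Thus the $2^{k_c}$ terms are equal if all clusters are even, and they cancel otherwise.
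\end{proof}

\begin{rem}
Let $C$ be smooth, with $X$ connected of genus~$g$ and with $k$ ovals. Then $b=g$, $d_1=2g-2$, $r=\min(k,1)$, condition (E3) holds, and $\kappa(K)=1$ for every oval. So $N_0=N_1$ unless $C$ is separating and $m\equiv2\pmod4$. In that case there is one cluster, it is even because $k\equiv g+1\pmod2$, and $\hat\nu=0$. This gives $N_0-N_1=m^g$. We recover the numbers in \cite[Theorems~4.9 and~4.10]{NP16}. For $k=0$ and even~$m$, condition (E2) reads $g\equiv1\pmod m$. This agrees with Theorem~4.9(1) there; the list in the introduction of the preprint version of~\cite{NP16} requires only $g\equiv1\pmod{m/2}$, which is not sufficient.
\end{rem}

\begin{rem}
The theorem also counts torsion-free theta characteristics on reduced curves which need not be Gorenstein. Let $F\cong\mathcal Hom(F,\om_C)$ be a real sheaf of rank one, and let $C'=\Spec\mathcal End(F)$. The real sheaves locally isomorphic to~$F$ are the $F\otimes L$, with a unique $L\in\Pic(C')$, and they are self-dual exactly when $L^2$ is trivial. Applying the theorem to $(\cO_{C'},F)$ with $m=2$ gives a real counterpart of the count by local type in~\cite{P}.
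\end{rem}

\subsection{Nodal Curves}

For nodal curves all the invariants are combinatorial. A real node is a {\it crossing\/} if its branches are real, and {\it solitary\/} if they are conjugate. Write $P^+=\bigcup P_i^+$.

\begin{prop}\label{prop-nodal}
Let $C$ be nodal and $(A,F)=(\om_C,\cO_C)$. Then $\kappa(K)$ is $k_K$ plus the number of nodes in~$K$. The local term $\ve_x(o)$ is odd exactly in the following two cases:
\begin{enumerate}[(a)]
\item
$x$ is solitary, and the residue of~$\alpha_x$ on the branch in~$P^+$ is a negative multiple of~$\ii$;
\item
$x$ is a pair of conjugate nodes, each of which has exactly one branch in~$P^+$.
\end{enumerate}
\end{prop}

\begin{proof}
Every branch has $a_p=1$, which gives $\kappa(K)$. The space $I_x^\perp/I_x$ consists of the values at the points of~$S_x$, and $\hat\cO_x/I_x$ is the subspace where the two values at each node agree. The two residues of~$\alpha_x$ at a node are opposite.

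At a crossing $v_p$ and $v_q$ are equal constants, so $\La_x=\hat\cO_x$. At a solitary node, $(v_p,v_q)$ is proportional to $(\ii,-\ii)$ in case~(a) and to $(1,1)$ otherwise.

For conjugate nodes with branches $p,q$ and $\tau p,\tau q$, we may assume that $p\in P^+$ and $\Res_p\alpha_x=\ii$. In the coordinates $(p,q,\tau p,\tau q)$, the space $\La_x/I_x$ is spanned by $(1,0,1,0)$ and a second vector, which is $(0,1,0,1)$ if $q\notin P^+$ and $(0,\ii,0,-\ii)$ if $q\in P^+$. Its intersection with the plane $\hat\cO_x/I_x$ has dimension $1$ and~$0$ respectively.
\end{proof}

\begin{exa}
Let $C$ be obtained from $\mathbb P^1_\RR$ by identifying $g$ pairs of real points, drawn as chords of the circle. Initial and terminal points alternate along the circle. So (E3) is Gauss's parity condition that every chord meets an even number of other chords. Two intersecting chords give a stable curve of genus~$2$ with no $2$-spin bundle.

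Take $g=3$ and $m=4$. If the parity condition holds, then $N=8$ and $\kappa(R)=4$. Three pairwise intersecting chords give $\gamma(o)=1$, and all eight bundles are odd. Three parallel chords give $\gamma(o)=2$, and all eight are even.
\end{exa}

\subsection{Stable Spin Structures}

Let $C$ be a nodal real curve. We use the description of the points of the compactified moduli space given in \cite[section~1.1]{Ja}.

\begin{mydef}
A {\it weighting\/}~$u$ assigns to each branch~$p$ of a node an integer $0\le u_p<m$, such that $u_{\tau p}=u_p$ and such that $m$ divides $u_p+u_q$ for the two branches $p,q$ of each node~$x$. Set
$$m_x=\gcd(m,u_p),\qquad A_u=n^*\om_C\Big(-\sum u_pp\Big).$$
A {\it real stable $m$-spin structure\/} with weighting~$u$ is a real framed $m$-th root $(L,\phi)$ of~$A_u$ on~$P$ with the following gluing data. At each node~$x$ we are given an identification of the fibres at $p$ and~$q$ of
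$$L^{m/m_x}\big((u_pp+u_qq)/m_x\big)$$
whose $m_x$-th power is the natural identification of the fibres of $n^*\om_C$. These identifications must be compatible with the conjugation.
\end{mydef}

For even~$m$, let $C'$ be the normalisation of~$C$ at the nodes of odd weight, and let $R'=C'(\RR)$. The square of $L^{m/2}(\sum\lfloor u_p/2\rfloor p)$ is the pull-back of~$\om_{C'}$. The $(m_x/2)$-th powers of the identifications at the nodes of even weight turn this bundle into a framed square root~$\theta$ of~$\om_{C'}$. The Arf invariant of the structure is that of~$\theta$.

We count structures up to isomorphism over the identity of~$C$, each with the usual factor $1/|\Aut|$, where $\Aut$ is its group of real automorphisms. Denote the resulting numbers by $N(u)$ and $N_\de(u)$. If $X$ is smooth and connected, they are $N$ and~$N_\de$. Let $g(P)$ be the sum of the genera of the connected components of~$P$, let $s'$ be the number of disconnected~$P_i$, and let $\Pi(u)=\prod m_x$, with one factor for each solitary node and one for each pair of conjugate nodes.

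\begin{thm}\label{thm-stable}
We have $N(u)\ne0$ if and only if $A_u$ satisfies {\rm(E1)} and {\rm(E2)} and, for even~$m$, the bundle $\om_{C'}$ is orientable over~$R'$. Assume that this is the case.
\begin{enumerate}[1)]
\item
We have
\begin{align*}
  N(u)&=m^{g(P)-s'}\,\Pi(u)&&\text{for odd }m,\\
  N(u)&=m^{g(P)-s'}\,\Pi(u)\,2^{b_1(R')-r}&&\text{for even }m.
\end{align*}
\item
For $m\equiv2\pmod4$, the ratio $N_\de(u)/N(u)$ equals the ratio $N_\de/N$ for $2$-spin bundles on~$C'$, which is given by Theorem~\ref{thm-main} and Proposition~\ref{prop-nodal}.
\item
For $m\equiv0\pmod4$, let $w_u\in H^1(R';\ZZ/2)$ count the points~$p$ with $u_p\equiv3\pmod4$ on a cycle, and let $\kappa$, $\nu$ and $R_o$ refer to $(\om_{C'},\cO_{C'})$. Suppose that all $P_i$ are separating, that no crossing has weight congruent to~$2$ modulo~$4$, and that $\kappa(K)+w_u([K])$ is even for every component~$K$ of~$R'$. Then every structure has Arf invariant $w_u(R_o)+\nu(o)$ modulo~$2$, for any orientation~$o$. Otherwise $N_0(u)=N_1(u)$.
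\end{enumerate}
\end{thm}

\begin{proof}
We prove the existence criterion together with~1). The roots of~$A_u$ are counted by Proposition~\ref{prop-roots}, applied to the smooth curve~$P$, for which $b=g(P)$. Let $U_i=\RR^*$ if $P_i$ is connected and $U_i=\CC^*$ otherwise. The weighted number of framings of a root is the product of the ratios $|U_i/U_i^m|/|\{z\in U_i\mid z^m=1\}|$, which is $m^{-s'}$. It remains to multiply by the number of gluing data.

A pair of conjugate nodes allows $m_x$ choices. At a solitary node, an identification $v\mapsto z\,\tau v$, written for a fixed basis vector~$v$, is compatible with the conjugation if and only if $|z|=1$. Its $m_x$-th power is compatible, so all $m_x$ choices are allowed. At a crossing we have to extract a real $m_x$-th root of a non-zero real number. There is one choice if $m_x$ is odd. This settles the case of odd~$m$.

Let $m$ be even. The bundle $A_u$ differs from the pull-back of~$\om_{C'}$ by a square, so $(L,\phi)$ orients this pull-back over the ovals of~$P$. A crossing of even weight allows two choices if the orientations on its branches agree, and none otherwise. Suppose that $P$ has $\tilde k$ ovals and that $R'$ has $j$ crossings and $e$ components which are not points. Then $b_1(R')=j+e$. If $\om_{C'}$ is not orientable, no gluing is possible. If it is orientable, then $A_u$ satisfies (E3), and $2^e$ of the $2^{\tilde k}$ orientations descend to~$R'$. By Lemma~\ref{lem-equi} all orientations occur equally often. Hence
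$$N(u)=m^{g(P)}2^{\tilde k-r}\cdot m^{-s'}\cdot\Pi(u)\cdot2^{e-\tilde k}\cdot2^j,$$
as claimed.

\medskip
For 2) and 3), let $m'$ be the largest power of~$2$ dividing~$m$. A framed $m'$-th root~$\eta$ of $\cO_{C'}$ acts on the structures with weighting~$u$ by tensoring $L$ with the pull-back of~$\eta$. Indeed, at a node of even weight the two fibres of~$\eta$ are identified, and at a node of odd weight $\eta^{m/m_x}$ is trivialised because $m'$ divides $m/m_x$. This action preserves automorphism groups. It replaces $\theta$ by $\theta\otimes\eta^{m/2}\cong\theta\otimes\eta^{m'/2}$.

If $m'=2$, the induced action on the $2$-spin bundles on~$C'$ is transitive. Hence all of them occur with the same total weight, which proves~2).

Let $4\mid m$. The action realises the twisting of~$\theta$ by any function~$f$. If some $P_i$ is non-separating, Theorem~\ref{thm-arf}(2) gives $N_0(u)=N_1(u)$. If a crossing~$x$ has weight congruent to~$2$ modulo~$4$, then $m_x/2$ is odd. Changing the sign of the identification at~$x$ then changes the sign of the gluing of~$\theta$. By Lemma~\ref{lem-lagr} this changes the Arf invariant, so again $N_0(u)=N_1(u)$.

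In the remaining case $4$ divides $m_x$ at every crossing of~$C'$. Away from the branches of the nodes of~$C$, the bundle $\theta=L^{m/2}$ is oriented over the ovals, being an even power. This orientation extends over the crossings of~$C'$, where $\theta$ is an $(m_x/2)$-th power. At a real point~$p$ of odd weight it jumps exactly when $\lfloor u_p/2\rfloor$ is odd. Hence $w(\theta)=w_u$, and Theorem~\ref{thm-arf}(1) shows that the Arf invariant is $w_u(R_o)+\nu(o)$, where $o$ is the orientation of~$\theta$. By twisting, all orientations occur with the same total weight. By Lemma~\ref{lem-flip}, reversal on~$K$ changes the Arf invariant by $\kappa(K)+w_u([K])$. This proves~3).
\end{proof}

\end{document}
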